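\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\proof}{\emph{Proof.}\ \ }
\newcommand{\qed}{~~$\Box$}
\newcommand{\eps}{\varepsilon}
\newcommand{\mate}{\bar\sigma}

\begin{document}
\sloppy

\title{{\bf Unit and proper tolerance graphs:\\ Recognition is NP-complete}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the recognition of unit tolerance graphs and the recognition of proper
tolerance graphs are NP-complete. It is even NP-hard to tell unit tolerance graphs from
graphs with no tolerance representation at all, and to decide whether a given proper
representation can be replaced by a unit one. For ordinary interval graphs, on the other
hand, the unit class and the proper class coincide and are recognizable in linear time.
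\end{abstract}

\section{Introduction}
Tolerance graphs describe conflicts between intervals that can put up with a certain amount
of overlap. A \emph{tolerance representation} of a graph assigns to every vertex $v$ a
compact real interval $I_v$ and a tolerance $t_v>0$, so that two vertices $u$ and $v$ are
adjacent exactly if $|I_u\cap I_v|\ge\min\{t_u,t_v\}$. Three restrictions of this notion are
classical.
\begin{itemize}
\item A representation is \emph{bounded}, if $t_v\le|I_v|$ holds for every vertex $v$.
\item A representation is \emph{proper}, if no interval properly contains another one.
\item A representation is \emph{unit}, if all intervals have the same length.
\end{itemize}
The graphs with such representations are called bounded, proper, and unit tolerance graphs.

Tolerance graphs were introduced by Golumbic \& Monma~\cite{GoMo1982}, and they are the
subject of a monograph by Golumbic \& Trenk~\cite{GoTr2004}. The bounded ones are the
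intersection graphs of parallelograms between two parallel lines
(Langley~\cite{Langley1993}; Bogart, Fishburn, Isaak \& Langley~\cite{BFIL1995}).

Roberts~\cite{Roberts1969} proved that every proper interval graph is a unit interval graph,
and in 1984 Golumbic, Monma \& Trotter~\cite{GoMoTr1984} asked whether this carries over to
tolerance graphs. The answer is negative: \cite{BFIL1995} exhibits infinitely many minimal
proper tolerance graphs that are not unit. The same paper identifies the unit tolerance
graphs with the graphs in which every tolerance can be chosen as half the interval length.
Thus the vertices are points on a line, every point has a radius, and two points are adjacent
if one of them lies within the radius of the other.

\paragraph{Recognition.}
Unit interval graphs can be recognized in linear time (Corneil et al.~\cite{CKNOS1995}), and
so can bipartite tolerance graphs (Busch \& Isaak~\cite{BuIs2007}). Hayward \&
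Shamir~\cite{HaSh2004} placed the recognition of tolerance graphs in NP, and Basit, Suter \&
Zhang~\cite{BaSuZh2026} recently did the same for two related classes. The earlier work
closest to ours is due to Mertzios, Sau \& Zaks~\cite{MeSaZa2011}, who proved that the
recognition of tolerance graphs and of bounded tolerance graphs is NP-complete. Hardness of
recognition does not pass to subclasses, and \cite{MeSaZa2011} names the unit case and the
proper case as open problems; see also~\cite{GoTr2004}. To our knowledge, both have remained
open.

\paragraph{Scope and contribution.}
We settle both problems by one reduction. It turns satisfiable formulas into unit tolerance
graphs, and unsatisfiable formulas into graphs that are not tolerance graphs. Hence
\emph{every} class between these two is NP-hard to recognize, which includes the two hardness
results of~\cite{MeSaZa2011}. A variant of the reduction shows that the unit case stays hard
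when a proper representation is supplied with the input.

The key idea comes from social choice. Chen, Pruhs \& Woeginger~\cite{ChPrWo2017} showed that
one-dimensional Euclidean preferences have infinitely many minimal obstructions. In their
profiles every voter forces, by two midpoint inequalities, one gap between neighboring
alternatives to be shorter than another gap far away. These comparisons form a cycle, so that
their sum is a contradiction. Once any comparison is dropped, a circular shift of one fixed
increasing sequence of gap lengths satisfies all the others. We build such cycles inside a
graph. Our new ingredient is a way of letting the representation choose which comparisons to
drop: an edge may be accounted for by the radius of either endpoint, and we arrange that the
two possibilities switch on two different comparisons.

Encoding satisfiability by choices that must not create a directed cycle is an old device. It
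appears in Papadimitriou's work on serializability~\cite{Papadimitriou1979}, and the reduction
in~\cite{MeSaZa2011} also rests on an acyclicity condition, there for permutation and
trapezoid representations.

\paragraph{Organization.}
Section~\ref{sec:defi} collects definitions and basic facts, and Section~\ref{sec:main} states
the results. Sections~\ref{sec:graph} through~\ref{sec:frame} contain the main reduction, and
Section~\ref{sec:variant} contains its variant. Section~\ref{sec:conclusion} lists some
remaining questions.

\section{Definitions, basic facts, and an example}
\label{sec:defi}
All graphs are finite and simple. We write the value of a function at a vertex $v$ as $x_v$
or as $x(v)$, whichever is easier to read.

\subsection{Bounded representations}
Consider a bounded tolerance representation. Let $\alpha_v$ be the left endpoint of $I_v$,
and put
\[ r_v=|I_v|-t_v\ge0,\qquad \beta_v=\alpha_v+t_v,\qquad
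   \alpha^+_v=\alpha_v+r_v,\qquad \beta^+_v=\beta_v+r_v. \]
Then $I_v=[\alpha_v,\beta^+_v]$. We define a strict partial order on the vertices by
\begin{equation}
\label{eq:prec}
u\prec v \quad\Longleftrightarrow\quad \alpha^+_u<\alpha_v \mbox{~~and~~} \beta^+_u<\beta_v.
\end{equation}
Orders that arise in this way are \emph{bounded tolerance orders}. They are \emph{proper} or
\emph{unit tolerance orders}, if the bounded representation can be chosen proper or unit. The
next statement is the parallelogram description from \cite{BFIL1995,Langley1993}.

\begin{proposition}
\label{pr:parallel}
In a bounded representation, two vertices are non-adjacent if and only if they are comparable
under $\prec$.
\end{proposition}
\proof
The relation $u\prec v$ says that $\beta^+_u-\alpha_v<\min\{t_u,t_v\}$. As the overlap is at
most $\max\{0,\beta^+_u-\alpha_v\}$, this implies non-adjacency. Conversely, let $u$ and $v$
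be non-adjacent. By boundedness neither interval contains the other, say
$\alpha_u<\alpha_v$ and $\beta^+_u<\beta^+_v$. Then
$\beta^+_u-\alpha_v\le|I_u\cap I_v|<\min\{t_u,t_v\}$.
\qed

\bigskip
The \emph{double} of a graph has two adjacent copies of every vertex, and copies of different
vertices are adjacent exactly if the originals are. Doubling lets us exploit the well-known
fact that the vertices with $t_v>|I_v|$ form an independent set.

\begin{proposition}
\label{pr:double}
Duplicating all intervals and tolerances in a bounded representation of $G$ gives a
representation of its double. Every tolerance representation of the double contains a bounded
representation of $G$.
\end{proposition}
\proof
The first claim is clear. In the second, the two copies of a vertex are adjacent, so one of
them has a tolerance that is at most the overlap, and hence at most its own length. We keep
such a copy of every vertex.
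\qed

\subsection{Two-scale models and Euclidean models}
An \emph{ordered graph} is a graph with a linear ordering $<$ of its vertices. Let $x$ and $y$
be strictly increasing real functions on the vertices, and let every vertex $u$ have a
\emph{radius} $r_u\ge0$. We say that $u$ \emph{reaches} $v$, if
\[ u<v \mbox{~~and~~} x_v-x_u\le r_u, \qquad\mbox{or}\qquad
   v<u \mbox{~~and~~} y_u-y_v\le r_u. \]
So a vertex uses the scale $x$ when it looks to the right, and the scale $y$ when it looks to
the left. The triple $(x,y,r)$ is a \emph{two-scale model} of the ordered graph, if two
vertices are adjacent exactly when at least one of them reaches the other. The model is
\emph{Euclidean}, if $x=y$.

\begin{proposition}
\label{pr:model}
A two-scale model yields a bounded proper tolerance representation whose left endpoints
increase along $<$. If the model is Euclidean, the representation is unit.
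\end{proposition}
\proof
For a large constant $K$, set $I_v=[x_v,y_v+K]$ and $t_v=|I_v|-r_v>0$. For $u<v$ the overlap
equals $y_u+K-x_v$. This is at least $t_u$ exactly if $u$ reaches $v$, and at least $t_v$
exactly if $v$ reaches $u$.
\qed

\begin{proposition}
\label{pr:block}
Let $uv$ be an edge, and let some non-neighbor of $v$ lie strictly between $u$ and $v$. Then
$u$ reaches $v$ in every two-scale model.
\end{proposition}
\proof
If $v$ reached $u$, it would also reach the non-neighbor.
\qed

\subsection{Levers}
The following lemma compares two distant gaps. It takes over the role that a voter plays
in~\cite{ChPrWo2017}. Throughout, we write $z=x+y$.

\begin{lemma}
\label{le:lever}
Let $e,u,v,p,q$ be an increasing or a decreasing sequence of five vertices in a two-scale
model. Assume that $ev$ is an edge, that $eu$ and $vq$ are non-edges, and that $u$
reaches~$p$. Then $|z_v-z_u|<|z_q-z_p|$.
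\end{lemma}
\proof
Reversing the ordering and replacing $(x,y)$ by $(-y,-x)$ does not change who reaches whom.
Hence we may assume $e<u<v<p<q$. By Proposition~\ref{pr:block}, vertex $v$ reaches $e$.
Therefore
\[ x_p-x_u ~\le~ r_u ~<~ y_u-y_e \qquad\mbox{and}\qquad y_v-y_e ~\le~ r_v ~<~ x_q-x_v. \]
The sum of these inequalities gives $z_v-z_u<x_q-x_p<z_q-z_p$.
\qed

\bigskip
We call such a triple $(e,u,v)$ a \emph{lever}, with \emph{anchor} $e$, \emph{rear} $u$, and
\emph{front} $v$. In a Euclidean model, the \emph{ball} of a vertex with position $c$ and
radius $r$ is the interval $[c-r,c+r]$.

\begin{example}
\label{ex:lever}
Let $c\ne X$ be real numbers, let $\delta=\pm1$ be the sign of $X-c$, and let $d>0$. To place
a lever at $c$ with \emph{aim} $X$ and \emph{spread} $d$ means to use the following data.
\begin{center}
\begin{tabular}{|l|cc|cc|}
\hline
       & position          & radius     & backward end of ball & forward end of ball\\
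\hline
rear   & $c$               & $|X-c|$    & $2c-X$               & $X$ \\
front  & $c+\delta d$      & $|X-c|+2d$ & $2c-X-\delta d$      & $X+3\delta d$ \\
anchor & $2c-X-\delta d/2$ & $0$        &                      & \\
\hline
\end{tabular}
\end{center}
The anchor lies in the interior of the ball of the front, and outside the ball of the rear. If
$X$ is the midpoint of an open interval of length greater than $6d$, then both forward ends
lie in that interval.
\end{example}

\section{The main results}
\label{sec:main}
By a \emph{formula} we mean a Boolean formula in conjunctive normal form with exactly three
literals per clause. Deciding whether a formula is satisfiable is
NP-complete~\cite{GaJo1979}. Our first theorem describes the reduction.

\begin{theorem}
\label{th:1}
From a formula $\Phi$ one can compute in polynomial time a graph $H$ and a partial order $\Pi$
with the following properties.
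\begin{itemize}
\itemsep=0ex
\item[(a)] If $\Phi$ is satisfiable, then $H$ is a unit tolerance graph and $\Pi$ is a unit
tolerance order.
\item[(b)] If $\Phi$ is not satisfiable, then $H$ is not a tolerance graph and $\Pi$ is not a
bounded tolerance order.
\end{itemize}
\end{theorem}

The proof first works with a prescribed vertex ordering. Section~\ref{sec:graph} defines an
ordered graph $G_\Phi$. Section~\ref{sec:no} shows that it has no two-scale model if $\Phi$ is
unsatisfiable, and Sections~\ref{sec:model} and~\ref{sec:correct} give it a Euclidean model if
$\Phi$ is satisfiable. Section~\ref{sec:frame} then adds vertices that enforce the ordering.
The answer to the two open problems follows at once.

\begin{theorem}
\label{th:2}
Every class of tolerance graphs that contains all unit tolerance graphs is NP-hard to
recognize. The recognition of unit tolerance graphs, of proper tolerance graphs, of unit
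tolerance orders, and of proper tolerance orders is NP-complete.
\end{theorem}
\proof
All hardness claims follow from Theorem~\ref{th:1}. For membership in NP, guess the weak
ordering of the interval endpoints and the weak ordering of the tolerances. Every overlap and
every minimum of two tolerances then becomes a fixed linear expression. All requirements turn
into linear equations and strict or weak linear inequalities, whose feasibility can be tested
in polynomial time.
\qed

\bigskip
Our last theorem, proved in Section~\ref{sec:variant}, sharpens the separation of the two
classes in~\cite{BFIL1995}.

\begin{theorem}
\label{th:3}
It is NP-complete to decide whether a graph, given together with a proper tolerance
representation, is a unit tolerance graph.
\end{theorem}

\section{Definition of the ordered graphs}
\label{sec:graph}
Number the literal occurrences in $\Phi$ by $1,2,3,\ldots$\,. Arrange the three occurrences of
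each clause cyclically, and let $i'$ denote the successor of $i$. Two occurrences
\emph{conflict}, if their literals are complementary.

\paragraph{Sites and links.}
Every occurrence $i$ has two \emph{sites} $L_i$ and $R_i$, which are \emph{mates} of each
other. The mate of a site $\sigma$ is denoted by $\mate$. A \emph{link} is an ordered pair of
sites of one of the following two kinds:
\begin{subequations}
\begin{alignat}{2}
&(R_i,L_{i'}) &\qquad& \mbox{for every occurrence $i$} \label{eq:link.a}\\[0.5ex]
&(L_i,R_j)    && \mbox{for every ordered pair $(i,j)$ of conflicting occurrences.}
\label{eq:link.b}
\end{alignat}
\end{subequations}
Let $N$ be twenty times the number of links. The sites have the \emph{locations}
\[ P(L_i)=3^iN \qquad\mbox{and}\qquad P(R_i)=3^iN+1. \]
The \emph{direction} of a site $\sigma$ is $\eps_\sigma=P(\mate)-P(\sigma)=\pm1$, and the
direction of a link $(\sigma,\tau)$ is the sign of $P(\tau)-P(\sigma)$.

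\paragraph{Vertices.}
Every site $\sigma$ contributes a \emph{marker} $m_\sigma$, a rear $u_\sigma$, and a front
$v_\sigma$ with location $P(\sigma)$, and an anchor $e_\sigma$ with location
$P(\sigma)-\eps_\sigma$. Every link $\lambda=(\sigma,\tau)$ contributes two \emph{link
vertices} with location $P(\sigma)$, one called \emph{outer} and one called \emph{inner}, and
an anchor $e_\lambda$ with location $2P(\sigma)-P(\tau)$. The vertices with location
$P(\sigma)$ are said to lie \emph{at} $\sigma$.

\begin{lemma}
\label{le:alone}
No anchor shares its location with another vertex.
\end{lemma}
\proof
The sites of occurrence $i$ and their anchors use the four locations $3^iN-1,\ldots,3^iN+2$. A
link from a site of $i$ to a site of $j\ne i$ has its anchor at $(2\cdot3^i-3^j)N+2$ in case
\eqref{eq:link.a}, and at $(2\cdot3^i-3^j)N-1$ in case \eqref{eq:link.b}. The number
$2\cdot3^i-3^j$ is not a power of three, as $2\cdot3^i=3^j+3^k$ forces $i=j=k$. It also
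determines the pair $(i,j)$: its sign tells which index is smaller, and the largest power of
three dividing it gives that index.
\qed

\paragraph{Ordering.}
The vertices are ordered by location. The vertices at a site $\sigma$, when read in direction
$\eps_\sigma$ (that is, towards the mate), appear as follows:
\begin{equation}
\label{eq:site}
\mbox{outer link vertices},\quad m_\sigma,\quad u_\sigma,\quad
\mbox{inner link vertices} \quad\big|\quad v_\sigma.
\end{equation}
Within the two groups of link vertices the ordering is arbitrary. The place marked by the bar
is the \emph{cut} of $\sigma$. Of the two link vertices of a link $\lambda$, the one that comes
first in the direction of $\lambda$ is its rear $u_\lambda$, and the other one is its front
$v_\lambda$.

\paragraph{Edges.}
Markers and anchors have an empty \emph{range}. The range of any other vertex is a set of
consecutive vertices that includes the vertex itself.
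\begin{itemize}
\item For a site $\sigma$, the range of $u_\sigma$ consists of all vertices at $\sigma$. The
range of $v_\sigma$ consists of these vertices and $e_\sigma$.
\item For a link $\lambda=(\sigma,\tau)$, the range of $u_\lambda$ consists of all vertices
strictly between $e_\lambda$ and the cut of $\tau$. The range of $v_\lambda$ consists of these
vertices and $e_\lambda$.
\end{itemize}
Two vertices are adjacent if one lies in the range of the other. In addition, every pair of
mates has the four \emph{switch edges} between $\{u_\sigma,v_\sigma\}$ and
$\{u_{\mate},v_{\mate}\}$. There are no further edges. The resulting ordered graph $G_\Phi$
can be computed in polynomial time.

\section{Unsatisfiable formulas allow no model}
\label{sec:no}
Consider a two-scale model of $G_\Phi$. Every site $\sigma$ has an \emph{entry gap} between
$u_\sigma$ and $v_\sigma$, and an \emph{exit gap} between $m_\sigma$ and $u_\sigma$. We measure
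them by
\[ S(\sigma)=|z(v_\sigma)-z(u_\sigma)| \qquad\mbox{and}\qquad
   T(\sigma)=|z(u_\sigma)-z(m_\sigma)|. \]
Call the site $\sigma$ \emph{active}, if $u_\sigma$ reaches $u_{\mate}$. As
$u_\sigma u_{\mate}$ is an edge, every occurrence has at least one active site.

\begin{lemma}
\label{le:ineq}
The gaps satisfy the following system of inequalities:
\begin{subequations}
\begin{alignat}{2}
S(\sigma) &~<~ T(\mate) &\qquad& \mbox{for every active site $\sigma$} \label{eq:sys.a}\\[0.5ex]
T(\sigma) &~<~ S(\tau)  && \mbox{for every link $(\sigma,\tau)$.} \label{eq:sys.b}
\end{alignat}
\end{subequations}
\end{lemma}
\proof
The sequence $e_\sigma,u_\sigma,v_\sigma,u_{\mate},m_{\mate}$ is monotone by \eqref{eq:site}.
The pair $e_\sigma v_\sigma$ is an edge, while $e_\sigma u_\sigma$ and $v_\sigma m_{\mate}$ are
not. Hence Lemma~\ref{le:lever} yields \eqref{eq:sys.a}.

Next consider a link $\lambda=(\sigma,\tau)$. Write $\{u_\tau,v_\tau\}=\{p,q\}$, where $p$
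comes first in the direction of $\lambda$. Then $e_\lambda,u_\lambda,v_\lambda,p,q$ is
monotone, and the cut of $\tau$ separates $p$ from $q$. Thus $e_\lambda v_\lambda$ and
$u_\lambda p$ are edges, while $e_\lambda u_\lambda$ and $v_\lambda q$ are not. Furthermore
$p$ has a non-neighbor strictly between $u_\lambda$ and $p$:
\begin{itemize}
\itemsep=0ex
\item If $\lambda$ has direction $\eps_\tau$, then $p=u_\tau$ and we take $e_\tau$.
\item If $\lambda$ has direction $-\eps_\tau$, then $p=v_\tau$ and we take $e_{\bar\tau}$.
\end{itemize}
By Proposition~\ref{pr:block} the rear $u_\lambda$ reaches $p$, and Lemma~\ref{le:lever} gives
$|z(v_\lambda)-z(u_\lambda)|<S(\tau)$. Since $m_\sigma$ and $u_\sigma$ lie between the two link
vertices of $\lambda$, the left hand side exceeds $T(\sigma)$.
\qed

\begin{lemma}
\label{le:no}
If $G_\Phi$ has a two-scale model, then $\Phi$ is satisfiable.
\end{lemma}
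\proof
If the three sites $L_i$, $L_{i'}$, $L_{i''}$ of a clause were all active, then
\eqref{eq:sys.a} and \eqref{eq:sys.b} would give the impossible cycle
\[ S(L_i)<T(R_i)<S(L_{i'})<T(R_{i'})<S(L_{i''})<T(R_{i''})<S(L_i). \]
Hence every clause contains an occurrence $i$ for which $R_i$ is active. If $R_i$ and $R_j$
were both active for conflicting occurrences $i$ and $j$, we would similarly get
\[ S(R_i)<T(L_i)<S(R_j)<T(L_j)<S(R_i). \]
So some truth assignment makes all occurrences $i$ with active $R_i$ true, and this assignment
satisfies $\Phi$.
\qed

\section{Definition of the Euclidean models}
\label{sec:model}
A \emph{setting} declares exactly one site of every occurrence to be \emph{on}, and it
specifies for every site $\sigma$ two numbers $f(\sigma),g(\sigma)\in(0,1/100]$ such that
\begin{subequations}
\begin{equation}
\label{eq:set.a}
100\,f(\sigma) ~\le~ g(\mate) \qquad\mbox{for every site $\sigma$ that is on.}
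\end{equation}
These numbers will be the lengths of the entry gap and of the exit gap. The setting is
\emph{consistent}, if moreover
\begin{equation}
\label{eq:set.b}
100\,g(\sigma) ~\le~ f(\tau) \qquad\mbox{for every link $(\sigma,\tau)$.}
\end{equation}
\end{subequations}

\begin{lemma}
\label{le:setting}
If $\Phi$ is satisfiable, then there exists a consistent setting.
\end{lemma}
\proof
Fix a satisfying assignment and choose one true occurrence $i$ in every clause. We use the
following table, in which an entry $k$ stands for the number $100^{k-6}$.
\begin{center}
\begin{tabular}{|l|c|cc|cc|}
\hline
occurrence $j$ & site that is on & $f(L_j)$ & $g(R_j)$ & $f(R_j)$ & $g(L_j)$ \\
\hline
$i$ (chosen) & $R_j$ & {\bf5} & {\bf0} & 1 & 2 \\
$i'$         & $L_j$ & {\bf1} & {\bf2} & 3 & 0 \\
$i''$        & $L_j$ & {\bf3} & {\bf4} & 3 & 0 \\
\hline
\end{tabular}
\end{center}
Condition \eqref{eq:set.a} is read off row by row. The bold entries follow the cycle of the
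clause and form a circular shift of $0,\ldots,5$, whose only descent lies within the first
row. This gives \eqref{eq:set.b} for the links \eqref{eq:link.a}. A link \eqref{eq:link.b}
could only violate \eqref{eq:set.b} if both of its occurrences were chosen, but true
occurrences do not conflict.
\qed

\bigskip
Given a consistent setting, we now assign positions and radii by means of
Example~\ref{ex:lever}.
\begin{itemize}
\item[(i)] The marker $m_\sigma$ gets position $P(\sigma)-\eps_\sigma g(\sigma)$ and radius $0$.
\item[(ii)] The lever $(e_\sigma,u_\sigma,v_\sigma)$ is placed at $P(\sigma)$ with spread
$f(\sigma)$. If $\sigma$ is on, its aim is the midpoint $P(\mate)+\eps_\sigma g(\mate)/2$ of
the exit gap of $\mate$. Otherwise its aim is $P(\mate)-\eps_\sigma/10$.
\item[(iii)] The lever $(e_\lambda,u_\lambda,v_\lambda)$ of a link $\lambda=(\sigma,\tau)$ is
placed with spread $g(\sigma)$, so that its outer vertex has the position of $m_\sigma$ and its
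inner vertex has the position of $u_\sigma$. Its aim is the midpoint
$P(\tau)+\eps_\tau f(\tau)/2$ of the entry gap of $\tau$.
\end{itemize}
Some positions coincide. We will break these ties at the end.

\section{Correctness of the Euclidean models}
\label{sec:correct}

\begin{lemma}
\label{le:yes}
If there exists a consistent setting, then $G_\Phi$ has a Euclidean model.
\end{lemma}
\proof
In (i)--(iii) every position is within $1/4$ of the location of its vertex, and distinct
locations differ by at least $1$. Together with Lemma~\ref{le:alone} and \eqref{eq:site}, this
shows that the positions increase weakly along the ordering. No position lies in the interior
of an entry gap or of an exit gap.

Say that a vertex \emph{covers} the vertices whose positions lie in its ball. The
\emph{target} of the lever of a site $\sigma$ is $\mate$, and the target of the lever of a link
$(\sigma,\tau)$ is $\tau$. For every lever, the two backward ends are within $1/4$ of the
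location of its anchor, and the two forward ends are within $1/4$ of the location of its
target. Hence rear and front cover all vertices whose locations lie strictly between these two
locations, and no vertices whose locations lie beyond them. The anchor is alone at its
location, and it is covered by the front but not by the rear. It remains to examine the
vertices at the target, and here we distinguish three cases.
\begin{itemize}
\item For a link $(\sigma,\tau)$, both forward ends lie in the interior of the entry gap of
$\tau$, by \eqref{eq:set.b}. They separate the vertices at $\tau$ as the cut does. So rear and
front cover exactly their ranges.
\item For a site $\sigma$ that is not on, both forward ends stop at least $7/100$ short of
$P(\mate)$, whereas all vertices at $\mate$ are within $1/100$ of $P(\mate)$. So $u_\sigma$ and
$v_\sigma$ cover exactly their ranges.
\item For a site $\sigma$ that is on, both forward ends lie in the interior of the exit gap of
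$\mate$, by \eqref{eq:set.a}. Besides their ranges, $u_\sigma$ and $v_\sigma$ therefore cover
$u_{\mate}$, $v_{\mate}$, and the inner link vertices at $\mate$. The first two give the four
switch edges. The others give nothing new, as every link vertex at $\mate$ has $u_\sigma$ and
$v_\sigma$ in its own range.
\end{itemize}
The vertices of radius $0$ have pairwise distinct positions, and any other vertex that is
covered by one of them also covers it. As one site of every occurrence is on, we conclude that
two vertices are adjacent in $G_\Phi$ exactly if their distance is at most the larger of their
radii.

No position is an end of a ball of positive radius. Thus for no two vertices does the distance
equal the larger radius, and sufficiently small changes of the positions preserve all edges
and non-edges. We use such changes to break the ties in accordance with \eqref{eq:site}.
\qed

\section{Enforcing the ordering}
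\label{sec:frame}
Let $G$ be any ordered graph with vertices $w_1<\cdots<w_n$, where $n\ge1$. We extend it to a
graph $G^+$. First add two isolated vertices $w_0$ and $w_{n+1}$. Then add two cliques
$A=\{a_0,\ldots,a_{n+1}\}$ and $B=\{b_0,\ldots,b_{n+1}\}$ with no edges between them, and for
$0\le i\le n+1$ join
\[ a_i \mbox{~~to~~} w_0,\ldots,w_i \qquad\mbox{and}\qquad
   b_i \mbox{~~to~~} w_i,\ldots,w_{n+1}. \]
We order $G^+$ by $a_0<\cdots<a_{n+1}<w_0<\cdots<w_{n+1}<b_0<\cdots<b_{n+1}$.

\begin{lemma}
\label{le:frame.a}
Every two-scale model of $G$ extends to a two-scale model of $G^+$, and every Euclidean model
extends to a Euclidean model.
\end{lemma}
\proof
Choose $M$ such that all numbers $x_v\pm r_v$ and $y_v\pm r_v$ lie in $(-M,M)$. Every new
vertex gets the same position in both scales. Put $w_0$ at $-M$ and $w_{n+1}$ at $M$, both with
radius $0$. Put $A$ into $[-3M,-2M]$ and $B$ into $[2M,3M]$, in increasing order. Finally set
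$r(a_i)=x(w_i)-x(a_i)$ and $r(b_i)=y(b_i)-y(w_i)$. These radii are at least $M$, so that $A$
and $B$ become cliques, and the remaining adjacencies are as prescribed.
\qed

\bigskip
In the converse direction nothing is assumed about the order of the intervals. The argument is
an instance of the usual forcing between crossed pairs in dimension two; compare
Cogis~\cite{Cogis1982}.

\begin{lemma}
\label{le:frame.b}
If $G^+$ has a bounded tolerance representation, then the ordered graph $G$ has a two-scale
model. If the representation is also unit, then $G$ has a Euclidean model.
\end{lemma}
\proof
We use the order $\prec$ from \eqref{eq:prec}. By Proposition~\ref{pr:parallel} and
transitivity, a vertex that is adjacent to neither end of an edge precedes both ends or
succeeds both ends. We apply this rule repeatedly. It first shows that all of $A$ precedes all
of $B$, or the other way round; after mirroring the representation we may assume the former.
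The edges $w_jb_0$ and $w_ja_{n+1}$ then give
\begin{equation}
\label{eq:fr.1}
a_i\prec w_j \mbox{~~for $i<j$} \qquad\mbox{and}\qquad w_j\prec b_i \mbox{~~for $j<i$}.
\end{equation}
In turn, the edges $a_0w_0$ and $w_{n+1}b_{n+1}$ give
\begin{equation}
\label{eq:fr.2}
w_0\prec w_j \mbox{~~for $j\ge1$} \qquad\mbox{and}\qquad w_j\prec w_{n+1} \mbox{~~for $j\le n$}.
\end{equation}
Since $a_{n+1}$ and $w_{n+1}$ are adjacent, we have
\begin{equation}
\label{eq:fr.3}
\alpha(w_{n+1})\le\alpha^+(a_{n+1}) \qquad\mbox{or}\qquad \beta(w_{n+1})\le\beta^+(a_{n+1}).
\end{equation}

Suppose for a moment that all intervals have length $K$, so that $\beta^+=\alpha+K$. The second
alternative in \eqref{eq:fr.3} would then imply
\begin{align*}
\beta^+(w_0) &~\le~ \alpha^+(w_0)+K ~<~ \alpha(w_1)+K ~=~ \beta^+(w_1) ~<~ \beta(w_{n+1})\\
             &~\le~ \beta^+(a_{n+1}) ~<~ \beta(b_0) ~\le~ \alpha(b_0)+K.
\end{align*}
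This means $w_0\prec b_0$, although $w_0b_0$ is an edge. So in the unit case the first
alternative holds. In the general case we obtain the first alternative by exchanging the names
$\alpha$ and $\beta$ if necessary. This is harmless, as from now on we only use
\eqref{eq:prec} and the equations $\alpha^+=\alpha+r$ and $\beta^+=\beta+r$, which are
symmetric in $\alpha$ and $\beta$.

For $0\le j\le n$ we now get $\alpha^+(w_j)<\alpha(w_{n+1})\le\alpha^+(a_{n+1})<\alpha(b_j)$
from \eqref{eq:fr.2}. As $w_jb_j$ is an edge, this forces
\begin{equation}
\label{eq:fr.4}
\beta(b_j)~\le~\beta^+(w_j).
\end{equation}
For $1\le j\le n$, the case $j=0$ of \eqref{eq:fr.4} and \eqref{eq:fr.2} yield
$\beta^+(a_j)<\beta(b_0)\le\beta^+(w_0)<\beta(w_j)$. As $a_jw_j$ is an edge, this forces
\begin{equation}
\label{eq:fr.5}
\alpha(w_j)~\le~\alpha^+(a_j).
\end{equation}
Combining \eqref{eq:fr.4} and \eqref{eq:fr.5} with \eqref{eq:fr.1}, we find for $1\le j\le n$
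that
\[ \beta^+(w_{j-1})<\beta(b_j)\le\beta^+(w_j) \qquad\mbox{and}\qquad
   \alpha(w_j)\le\alpha^+(a_j)<\alpha(w_{j+1}). \]
Hence $x=\alpha$ and $y=\beta^+$ are strictly increasing on $G$. For vertices $u<v$ of $G$ this
rules out $v\prec u$, while $u\prec v$ says that $r_u<x_v-x_u$ and $r_v<y_v-y_u$. So $(x,y,r)$
is a two-scale model. In the unit case $y=x+K$, and subtracting $K$ from $y$ makes the model
Euclidean.
\qed

\bigskip
\emph{Proof of Theorem~\ref{th:1}.}\ \
Let $H$ be the double of $G_\Phi^+$, and let $\Pi$ consist of the non-adjacent pairs $u<v$ of
$G_\Phi^+$. To see that $\Pi$ is transitive, consider $u<v<w$ with an edge $uw$. We need that
$v$ is adjacent to $u$ or to $w$. If the edge comes from a range, or has an end in $A\cup B$,
this holds because ranges and the closed neighborhoods of vertices in $A\cup B$ are
consecutive. If it is a switch edge, then $v$ lies at the site of $u$ or of $w$, and hence in
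the range of that vertex.

If $\Phi$ is satisfiable, then $G_\Phi^+$ has a Euclidean model by Lemmas~\ref{le:setting},
\ref{le:yes} and~\ref{le:frame.a}. Propositions~\ref{pr:model} and~\ref{pr:double} yield
property~(a). If $H$ is a tolerance graph or if $\Pi$ is a bounded tolerance order, then
$G_\Phi^+$ has a bounded representation by Proposition~\ref{pr:double} or
Proposition~\ref{pr:parallel}. Lemmas~\ref{le:frame.b} and~\ref{le:no} then show that $\Phi$ is
satisfiable, which is property~(b).
\qed

\section{A proper representation does not help}
\label{sec:variant}
We now prove Theorem~\ref{th:3}. Every link is split into two steps. The first step bounds an
intermediate gap in one scale, and the second step reads this gap in the other scale. The link
thus transmits its inequality in Euclidean models, but not in general two-scale models.

\subsection{The modified graphs}
The ordered graph $G'_\Phi$ has the same sites and links as $G_\Phi$. Number the links by
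$1,\ldots,N/20$. Consider the $k$th link $\lambda=(\sigma,\tau)$, let $\delta$ be its
direction, and put $Q=P(\sigma)+4k\delta$. The link vertices $u_\lambda$ and $v_\lambda$ keep
their places at $\sigma$, and the anchor $e_\lambda$ moves to location $P(\sigma)-4k\delta$. We
add two \emph{relays} $p_\lambda,q_\lambda$ with location $Q$, and two vertices
$u'_\lambda,v'_\lambda$ with location $(Q+P(\tau))/2$. Read in direction $\delta$, the ordering
of these vertices is
\[ e_\lambda,~ u_\lambda,~ v_\lambda,~ p_\lambda,~ q_\lambda,~ u'_\lambda,~ v'_\lambda. \]
The relays have empty ranges, and the other ranges of the link are as follows.
\begin{itemize}
\item The range of $u_\lambda$ consists of all vertices strictly between $e_\lambda$ and
$q_\lambda$. The range of $v_\lambda$ contains $e_\lambda$ in addition.
\item The range of $u'_\lambda$ consists of all vertices strictly between $q_\lambda$ and the
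cut of $\tau$. The range of $v'_\lambda$ contains $p_\lambda$ and $q_\lambda$ in addition.
\end{itemize}
The ranges of $u_\sigma$ and $v_\sigma$, the switch edges, and the rule for adjacency stay as
they were.

Let $\sigma$ and $\tau$ belong to the occurrences $i$ and $j$. The three new locations are
$P(\sigma)\pm4k$ and $\frac12(3^i+3^j)N+\frac12+2k\delta$. Here $4k\le N/5$, and
$\frac12(3^i+3^j)$ is an integer but not a power of three. As different links have different
numbers $k$, each new location is used by no other vertices and has distance at least $1$ from
all other locations.

\subsection{Their models}

\begin{lemma}
\label{le:var.no}
If $G'_\Phi$ has a Euclidean model, then $\Phi$ is satisfiable.
\end{lemma}
\proof
By the proof of Lemma~\ref{le:no}, it suffices to verify \eqref{eq:sys.a} and
\eqref{eq:sys.b}. The proof of \eqref{eq:sys.a} is unchanged. For \eqref{eq:sys.b} consider a
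link $\lambda=(\sigma,\tau)$. We treat the direction $\delta=+1$; the other case is its mirror
image.

One of the anchors $e_\sigma$ and $e_{\mate}$ lies between $u_\lambda$ and $p_\lambda$, and it
is not adjacent to $p_\lambda$. So $u_\lambda$ reaches $p_\lambda$ by
Proposition~\ref{pr:block}. Lemma~\ref{le:lever}, applied to
$e_\lambda,u_\lambda,v_\lambda,p_\lambda,q_\lambda$, gives
\begin{equation}
\label{eq:var}
T(\sigma) ~<~ z(v_\lambda)-z(u_\lambda) ~<~ z(q_\lambda)-z(p_\lambda).
\end{equation}
Write $\{u_\tau,v_\tau\}=\{p,q\}$ with $p<q$. As in the proof of Lemma~\ref{le:ineq}, one of
$e_\tau$ and $e_{\bar\tau}$ is a non-neighbor of $p$ between $u'_\lambda$ and $p$, so that
$u'_\lambda$ reaches $p$. Likewise $v'_\lambda$ reaches $p_\lambda$, because $u'_\lambda$ is a
non-neighbor of $p_\lambda$ between them. Since $u'_\lambda q_\lambda$ and $v'_\lambda q$ are
non-edges and since $x=y$, we obtain the midpoint inequalities
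\[ x(p)+x(q_\lambda) ~<~ 2x(u'_\lambda) ~<~ 2x(v'_\lambda) ~<~ x(p_\lambda)+x(q). \]
Hence $z(q_\lambda)-z(p_\lambda)<z(q)-z(p)=S(\tau)$, and \eqref{eq:var} gives
\eqref{eq:sys.b}.
\qed

\begin{lemma}
\label{le:var.yes}
Every setting yields a two-scale model of $G'_\Phi$. If the setting is consistent, then the
model is Euclidean.
\end{lemma}
\proof
All vertices except for the relays get the same position in both scales. The markers and the
levers of the sites are placed by rules (i) and (ii) of Section~\ref{sec:model}. Consider a
link $\lambda=(\sigma,\tau)$ with $\delta$ and $Q$ as above. Let $X$ be the midpoint of the
entry gap of $\tau$, and put
\[ g=g(\sigma) \qquad\mbox{and}\qquad h=\min\{g(\sigma),\,f(\tau)/100\}. \]
Place the lever $(e_\lambda,u_\lambda,v_\lambda)$ as in rule (iii), but with aim $Q$. Its
forward ends are $Q$ and $Q+3g\delta$. Give $u'_\lambda$ the ball with ends $Q+5h\delta$ and
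$X$, and give $v'_\lambda$ the ball with ends $Q-2h\delta$ and $X+21h\delta$. The center of the
second ball is that of the first plus $7h\delta$, as the ordering requires. The relays get
radius $0$ and the following positions.
\begin{center}
\begin{tabular}{|l|cc|}
\hline
 & $p_\lambda$ & $q_\lambda$ \\
\hline
scale used for looking in direction $\delta$  & $Q-g\delta$ & $Q+4g\delta$ \\
scale used for looking in direction $-\delta$ & $Q-h\delta$ & $Q+4h\delta$ \\
\hline
\end{tabular}
\end{center}
By the first row, $u_\lambda$ and $v_\lambda$ reach $p_\lambda$ but not $q_\lambda$. By the
second row, $v'_\lambda$ reaches both relays and $u'_\lambda$ reaches neither. As
$21h<f(\tau)/2$, the ends $X$ and $X+21h\delta$ lie in the interior of the entry gap of $\tau$.
All positions and all ends of balls are again within $1/4$ of the corresponding locations. In
particular, every other ball contains all four numbers in the table or none of them. Hence
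$u_\lambda,v_\lambda,u'_\lambda,v'_\lambda$ cover exactly their ranges.

The analysis of the levers of the sites in Lemma~\ref{le:yes} used only \eqref{eq:set.a} and
the fact that the link vertices at $\mate$ have $u_\sigma$ and $v_\sigma$ in their ranges. Both
are still true. No vertex sits at an end of a ball of positive radius in the relevant scale,
and the relays take part in no ties. So the ties can be broken as before, by the same small
changes in both scales. Finally, a consistent setting has $h=g$ for every link, and then the
two scales agree.
\qed

\bigskip
\emph{Proof of Theorem~\ref{th:3}.}\ \
Membership in NP was shown in Theorem~\ref{th:2}. Given $\Phi$, let $H'$ be the double of
$(G'_\Phi)^+$. Whether or not $\Phi$ is satisfiable, we obtain a setting by turning on all
sites $L_i$ and by putting $f(\sigma)=10^{-4}$ and $g(\sigma)=10^{-2}$ everywhere.
Lemmas~\ref{le:var.yes} and~\ref{le:frame.a} and Propositions~\ref{pr:model}
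and~\ref{pr:double} turn this setting into a proper tolerance representation of $H'$. Before
the ties are broken, all numbers have polynomially many digits and a common denominator $D$
that does not depend on $\Phi$. Changes smaller than $1/(2D)$ are then admissible for breaking
the ties, so that the representation can be computed in polynomial time.

If $\Phi$ is satisfiable, the same chain of statements turns the consistent setting from
Lemma~\ref{le:setting} into a unit representation of $H'$. Conversely, a unit representation
of $H'$ contains a bounded unit representation of $(G'_\Phi)^+$ by
Proposition~\ref{pr:double}. Then $G'_\Phi$ has a Euclidean model by Lemma~\ref{le:frame.b},
and $\Phi$ is satisfiable by Lemma~\ref{le:var.no}.
\qed

\section{Conclusions}
\label{sec:conclusion}
Unless P$\,=\,$NP, no class between the unit tolerance graphs and the tolerance graphs can be
recognized in polynomial time, and no efficient test singles out the unit tolerance graphs
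among the proper ones. In both cases the difficulty lies in deciding where to break a family
of cyclic systems of gap comparisons.

We leave two questions open. First, our graphs contain large independent sets, formed by the
anchors and markers. Does the recognition of unit or proper tolerance graphs stay hard when
the independence number is bounded by a constant? Second, Theorem~\ref{th:3} has a natural
counterpart one level higher: is it hard to decide whether a graph, given together with a
bounded tolerance representation, is a proper tolerance graph?

\end{document}
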